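\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\sav}{\operatorname{sav}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tin}{T_{\mathrm{in}}}
\newcommand{\Tout}{T_{\mathrm{out}}}
\newcommand{\drop}{n_{\mathrm{drop}}}
\newcounter{algorithm}
\newenvironment{procedure}[1]{\par\medskip\noindent\begin{minipage}{\linewidth}\refstepcounter{algorithm}\hrule\vspace{5pt}\textbf{Algorithm \thealgorithm. #1}\par\smallskip\small}{\par\vspace{5pt}\hrule\end{minipage}\par\medskip}
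\setlist[enumerate]{itemsep=2pt,topsep=4pt,leftmargin=*}
\title{A $1.49$-Approximation for Minimum\\Strongly Connected Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a smallest strongly connected spanning subgraph of an unweighted
digraph can be approximated within a factor of $1.49$ in deterministic
polynomial time. The best ratio known before was $3/2-\varepsilon_0$ with
$\varepsilon_0\approx2^{-330}$ [Hajiaghayi, Yun, 2026]. The factor $1.49$
carries over to minimum equivalent digraphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \emph{minimum strongly connected spanning subgraph} (SCSS) problem, the
input is a strongly connected digraph $G=(V,E)$ on $n$ vertices, and we must
keep as few arcs as possible without losing strong connectivity. Let $\OPT(G)$
denote this minimum. For $n\ge2$ it lies between $n$ and $2n-2$. The lower
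value is attained exactly by Hamiltonian digraphs, and the upper bound comes
from the union of an in-arborescence and an out-arborescence with a common
root~\cite{FJ81}. The problem is APX-hard, already when no cycle has more than
five arcs~\cite{BDK09}.

The first ratios below $2$, about $1.64$ and then $1.62$, were obtained by
Khuller, Raghavachari, and Young by contracting long cycles~\cite{KRY95,KRY96}.
The ratio $3/2$ is due to Vetta~\cite{Vet01} and to Berman, DasGupta, and
Karpinski~\cite{BDK09}; see~\cite{HY26} for a discussion of both proofs.
Recently, Hajiaghayi and Yun~\cite{HY26} showed that $3/2$ is not the
approximation threshold. Their ratio is $3/2-\varepsilon_0$ with
$\varepsilon_0=1/(2^{330}+2)$. One reason for the size of this constant is that
their gain is realized only when $\OPT(G)<(1+2^{-329})n$. On all other
instances they use a solution with $\OPT(G)+n/2$ arcs.

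We give an argument that needs no assumption on $\OPT(G)-n$, and it improves
the ratio in the second decimal place.

\begin{theorem}\label{thm:main}
Unweighted SCSS admits a deterministic polynomial-time $1.49$-approximation.
\end{theorem}

The \emph{minimum equivalent digraph} problem asks for the fewest arcs of an
arbitrary digraph that preserve its reachability relation. It reduces to SCSS
without loss in the ratio (Section~\ref{subsec:med}).

\begin{corollary}\label{cor:med}
The unweighted minimum equivalent digraph problem admits a deterministic
polynomial-time $1.49$-approximation.
\end{corollary}

As in~\cite{HY26}, the running time is a polynomial of very large degree. The
natural target for the problem is $4/3$, the lower bound on the integrality gap
of the cut LP given in~\cite{BDK09}. We do not reach it, and
Section~\ref{subsec:limits} says where our analysis loses.

\paragraph{Related work.}
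Our algorithm keeps the first stage of~\cite{HY26}. That stage contracts long
cycles in two cheap arborescences of a sparse LP solution, and finishes with
their matching completion. We quote the results we need in
Section~\ref{subsec:lp} and change only the arc prices. We replace the rest of
their algorithm, which uses hubs, fractional path covers, and sampling at two
scales.

Several standard ideas appear in the replacement. Bang-Jensen and
Yeo~\cite{BY08} studied SCSS through the number of arcs saved below $2n-2$,
and we use the same measure. Depth-first search trees describe digraphs without
long cycles in~\cite{Kin14,HY26}, and depth-first search is a familiar way to
find long paths~\cite{BKS12}. We cut such a tree at periodic depths, as
in~\cite{HY26} and in Baker's shifting technique~\cite{Bak94}. Building a
fractional matching on a random set of available arcs follows the approach of
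Bruggmann and Zenklusen to contention resolution~\cite{BZ22}. For SCSS with
arbitrary arc weights, the cut LP has integrality gap at least
$3/2$~\cite{LOS12}; our results concern unit weights only.

\section{Overview}\label{sec:overview}

A \emph{solution} is a strongly connected spanning subgraph. The
\emph{saving} of a solution with $h$ arcs is $2(n-1)-h$, and $\sav(G)$ is the
largest saving. This is also the largest number of arcs that an in-arborescence
and an out-arborescence with the same root can share. A Hamiltonian digraph has
$\sav(G)=n-2$, so beating $3/2$ there means recovering more than half of the
optimal saving.

We first contract long cycles. Let $\drop$ be the resulting decrease in the
number of vertices, and put $k=\OPT(G)-n$. We compute two solutions. One is good
when $\drop\ge0.3n$, and the other when $\drop\le0.3n$.

\subsection{Many contracted vertices}

Matching completion~\cite{HY26} uses at most about $3n/2+k$ arcs, less half the
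weight that a certain fractional matching $y$ places inside the contracted
pieces. We therefore want the contracted cycles to consist of arcs with large
$y_e$. We give an arc the price $\max\{\tau-y_e,0\}$ for a threshold $\tau$, and
look for cycles in two arborescences of minimum price. Since the LP solution has
fewer than $3n$ positive coordinates, these arborescences are cheap. The outcome
(Section~\ref{sec:long}) is a solution with at most
\[
 1.51\,n-0.06755\,\drop+1.28\,k
\]
arcs. The coefficient of $k$ is below $1.49$, so large $k$ needs no separate
treatment.

\subsection{Few contracted vertices}

A contracted long cycle saves almost one arc per vertex, and each vertex lost by
contraction lowers the optimal saving by at most two. So if $\drop$ is well below
$n/2$, it suffices to recover a fraction $\rho>1/2$ of the optimal saving in the
contracted graph. We achieve $\rho=0.526$. After a negligible modification, the
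contracted graph splits at cut vertices into blocks of bounded radius
(Section~\ref{sec:blocks}). The main work is to handle one such block.

\paragraph{Rails and small components.}
Depth-first search splits the vertices into a set $S$ covered by a few paths and
a set $I$ whose strong components have bounded size. Because the radius is
bounded, we can afford to join both ends of every such path to the root. We call
the paths \emph{rails}. Putting the rails into both arborescences saves about
$|S|$ arcs.

Inside $I$, an arc between different strong components can never close a cycle.
What remains there is a bipartite matching problem with local constraints. We
round an LP for it and recover $7/10$ of the optimum (Section~\ref{sec:small}).
Altogether this beats one half unless almost every arc shared by the two optimal
arborescences runs between $S$ and $I$, with almost two such arcs at every rail
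vertex.

\paragraph{Exchanging one rail.}
In that case a rail $A$ contributes fewer than $|A|$ shared arcs, while the
optimum has almost $2|A|$ shared arcs at the same vertices. We would like to trade
the former for the latter. The obstacle is that the new arcs may close cycles in
either arborescence, and a repair may have to travel far.

The following observation controls all repairs at once. A rail leads straight to
the root. So any vertex whose outgoing arc is not shared may be redirected into a
rail for free, and in the analysis we redirect it as the optimum does. Now take
the set of all vertices whose path to the root meets $A$, and give every one of
them its optimal outgoing arc. The result is again an arborescence. These sets
are disjoint for different rails, so each currently shared arc is damaged by at
most one rail in each arborescence. Averaging yields a profitable exchange, and
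we can repeat until a constant fraction of $|S|$ has been gained
(Section~\ref{sec:rails}). The algorithm only has to guess the $O(1)$ new shared
arcs. Two minimum-cost arborescence computations then find the repair.

\section{Preliminaries}\label{sec:prelim}

Paths and cycles are directed and simple. We write $E[W]$ for the arcs with both
ends in $W$, and $x(A)=\sum_{e\in A}x_e$. The input has no loops or parallel
arcs. A \emph{quotient} of $G$ is obtained by identifying each class of a vertex
partition into one vertex. The classes need not be strongly connected. Loops are
deleted, and every other arc keeps its identity, so a quotient may have parallel
arcs. Every algorithm below is deterministic.

\subsection{Savings, overlaps, and matchings}

Fix a root $r$. A \emph{pair} $(\Tin,\Tout)$ consists of a spanning arborescence
directed toward $r$ and one directed away from $r$. Its \emph{overlap} is
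$\Tin\cap\Tout$. The union of a pair is a solution whose saving is the size of the
overlap, and every solution contains a pair. Hence
\[
 \sav(G)=2(n-1)-\OPT(G)=\max_{(\Tin,\Tout)}|\Tin\cap\Tout| .
\]
A pair attaining the maximum is \emph{optimal}. Arborescences of minimum cost can
be found in polynomial time~\cite{Edm67}.

Each vertex has two \emph{slots}, a tail slot and a head slot. The arc $uv$ uses
the tail slot of $u$ and the head slot of $v$. A \emph{matching} is a set of arcs
that uses each slot at most once. A \emph{fractional matching} is a nonnegative
weighting of the arcs with total weight at most one at each slot. By bipartite
matching integrality, the support of a fractional matching contains a matching
whose size is at least the total weight~\cite{Sch03}. Every overlap is a matching,
and none of its arcs is incident with $r$.

\begin{lemma}[Quotients]\label{lem:quotient}
Let $G'$ be a quotient of $G$ with $\Delta$ fewer vertices. Then
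$\sav(G')\ge\sav(G)-2\Delta$. Let $J\subseteq E$ be such that each identified class
lies in one strong component of $(V,J)$. If $H'$ is a solution of $G'$ with saving
$s$, then $H'\cup J$ is a solution of $G$ with saving at least $s+2\Delta-|J|$.
\end{lemma}
\begin{proof}
The image of a solution is a solution, so $\OPT(G')\le\OPT(G)$. This gives the
first claim. For the second, a walk in $H'$ becomes a walk in $H'\cup J$ once we
insert paths of $J$ between vertices of the same class.
\end{proof}

\subsection{The cut LP and matching completion}\label{subsec:lp}

Let $n\ge2$, and let $\delta^-(W)$ be the set of arcs entering $W$. The cut LP is
\begin{equation}\label{eq:lp}
 \min\bigl\{x(E): x\ge0,\ x(\delta^-(W))\ge1\text{ for all }
 \varnothing\ne W\subsetneq V\bigr\}.
\end{equation}
Its value is at most $\OPT(G)$, and an optimal extreme point can be computed in
polynomial time~\cite{GLS88}. By Edmonds' theorem on packing
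arborescences~\cite{Edm73}, for every feasible $x$ and all prices $p\ge0$, the
support of $x$ contains a pair in which each arborescence has price at most
$\sum_ep_ex_e$.

We use two results of Hajiaghayi and Yun. The first builds on uncrossing arguments
of Melkonian and Tardos~\cite{MT04} and of Goemans~\cite{Goe06}.

\begin{lemma}[{\cite[Lemma~3.1]{HY26}}]\label{lem:sparse}
An extreme point of the feasible region of~\eqref{eq:lp} has at most $3n-4$
positive coordinates.
\end{lemma}

\begin{lemma}[Matching completion {\cite[Lemma~5.1 and Corollary~4.2]{HY26}}]\label{lem:completion}
From a feasible solution $x$ of~\eqref{eq:lp} one can compute in polynomial time a
fractional matching $y\le x$ with $y(E)\ge2n-x(E)$ and the following property. Let
$\mathcal C$ be a family of vertex-disjoint strongly connected subgraphs of $G$,
with vertex union $V_{\mathcal C}$ and with $m'$ arcs in total. Then one can compute
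in polynomial time a solution whose number of arcs is at most
\[
 \tfrac32n+\bigl(m'-|V_{\mathcal C}|+2|\mathcal C|\bigr)+\bigl(n-y(E)\bigr)
 -\tfrac12y(E[V_{\mathcal C}]).
\]
\end{lemma}

\subsection{Minimum equivalent digraphs}\label{subsec:med}

\begin{proof}[Proof of Corollary~\ref{cor:med}]
By Moyles and Thompson~\cite{MT69}, a minimum equivalent digraph consists of an
optimal SCSS of each strong component, together with one arc for each arc of the
transitive reduction of the condensation. The second part is computable in
polynomial time. Apply Theorem~\ref{thm:main} to each strong component.
\end{proof}

\section{Long-cycle contraction with threshold prices}\label{sec:long}

Let $k=\OPT(G)-n$, and fix an integer $L\ge3$. Let $x$ be an optimal extreme point
of~\eqref{eq:lp}, and let $y$ be given by Lemma~\ref{lem:completion}. Then
\begin{equation}\label{eq:deficit}
 n-y(E)\le k,\qquad x(E)-y(E)\le2k .
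\end{equation}
Set $\sigma=0.07$ and $\tau=2\sigma-\sigma^2=0.1351$. Give each arc of $\supp x$ the
price $p_e=\max\{\tau-y_e,0\}$. Let $F$ be the union of a minimum-price
in-arborescence and a minimum-price out-arborescence in $\supp x$, both rooted
at $r$.

\begin{lemma}[Weight of tree arcs]\label{lem:weight}
Every $A\subseteq F$ satisfies
$\frac12y(A)\ge\frac\tau2|A|-\sigma^2(2n+k)-2\tau k$.
\end{lemma}
\begin{proof}
For $0\le t\le1$ we have $t\max\{\tau-t,0\}\le\sigma^2(1-t)$. This is clear for
$t\ge\tau$, and for $t\le\tau$ the difference of the two sides is $(t-\sigma)^2$.
Using Lemma~\ref{lem:sparse} and~\eqref{eq:deficit},
\[
 \sum_{e\in\supp x}p_ex_e
 \le\sum_{e\in\supp x}p_ey_e+\tau\bigl(x(E)-y(E)\bigr)
 \le\sigma^2\bigl(3n-y(E)\bigr)+2\tau k
 \le\sigma^2(2n+k)+2\tau k .
\]
The price $p(F)$ is at most twice this amount. Since $y_e\ge\tau-p_e$, we have
$y(A)\ge\tau|A|-p(F)$.
\end{proof}

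\paragraph{Contraction.}
Start with $\widehat G=G$, and write $\widehat F$ for the image of $F$ in the current
quotient $\widehat G$. It is always spanning and strongly connected. While
$\widehat G$ has a cycle with at least $L$ arcs, at most one of them outside
$\widehat F$, buy the arcs of this cycle and contract it. To find such a cycle,
enumerate the paths on $L$ vertices in which only the first arc may lie outside
$\widehat F$. For each of them, search in $\widehat F$ for a return path that avoids
its interior. This takes polynomial time for fixed $L$.

At the end, the bought arcs form a family $\mathcal C$ of vertex-disjoint strongly
connected subgraphs of $G$, one for each nonsingleton class of $\widehat G$. Put
$\drop=n-|V(\widehat G)|$.

\begin{lemma}[The first solution]\label{lem:long}
At most $\drop+n/(L-1)$ arcs are bought. Matching completion applied to
$\mathcal C$ returns a solution $H_1$ with
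\[
 |H_1|\le1.5098\,n-0.06755\,\drop+1.28\,k+\frac{2n}{L-1}.
\]
\end{lemma}
\begin{proof}
Suppose that $c$ cycles are contracted. A cycle with $j$ arcs lowers the vertex count
by $j-1$. So $c\le n/(L-1)$, and the number of bought arcs is $m'=\drop+c$. Also
$|V_{\mathcal C}|=\drop+|\mathcal C|$ and $|\mathcal C|\le c$, whence
$m'-|V_{\mathcal C}|+2|\mathcal C|\le2c$.

A contracted cycle with $j$ arcs contains at least $j-1$ arcs of $F$, and these then
become loops. Thus $E[V_{\mathcal C}]$ contains at least $\drop$ arcs of $F$.
Lemmas~\ref{lem:completion} and~\ref{lem:weight} give
\[
 |H_1|\le\bigl(\tfrac32+2\sigma^2\bigr)n-\tfrac\tau2\drop+(1+\sigma^2+2\tau)k+2c .
\]
Here $2\sigma^2=0.0098$, $\tau/2=0.06755$, and $1+\sigma^2+2\tau=1.2751$.
\end{proof}

\section{Digraphs with small strong components}\label{sec:small}

Here and in the next two sections, $G$ denotes an arbitrary strongly connected
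digraph with $n$ vertices. In this section and the next, we keep only one arc from
each set of parallel arcs, which does not change the optimum.

\begin{lemma}[Small components]\label{lem:small}
Fix $K$. If every strong component of $G-r$ has at most $K$ vertices, then a pair with
overlap of size at least $\frac7{10}\sav(G)$ can be computed in polynomial time.
\end{lemma}

We spend the rest of the section on the proof. Call an arc of $G-r$ \emph{internal} if
its ends lie in the same strong component of $G-r$, and \emph{crossing} otherwise. For
a strong component $Q$, let $G_Q$ be the quotient in which all of $V\setminus Q$ is
identified with the root. A \emph{configuration} of $Q$ is the overlap of a pair of
$G_Q$. It is a matching of internal arcs. Since $|Q|\le K$, we can list all
configurations.

\paragraph{Combining configurations.}
Choose one configuration $X_Q$ for each $Q$. Let $N$ be any matching that consists of
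crossing arcs and arcs of the chosen configurations. We claim that $N$ is contained in
the overlap of a pair of $G$.

Give each vertex of $Q$ its outgoing arc in the in-arborescence of $G_Q$ that defines
$X_Q$. Then, for each crossing arc $uv\in N$, replace the outgoing arc of $u$ by $uv$.
Since $N$ is a matching, every arc of $N$ is now present. Following outgoing arcs from
any vertex, we leave its component after finitely many steps. We cannot re-enter a
strong component of $G-r$ without passing through $r$, so we eventually reach $r$. We
have thus built an in-arborescence containing $N$. The out-arborescence is built
symmetrically.

\paragraph{The linear program.}
The variables are a probability distribution on the configurations of each $Q$, and a
weight $w_e\ge0$ for each crossing arc. For an internal arc $e$, let $w_e$ be the
probability that the configuration of its component contains $e$. We require $w$ to be
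a fractional matching, and maximize its total weight $W$.

Take an optimal pair of $G$, with overlap $O$. The arcs of its in-arborescence with
tails in $Q$ and the arcs of its out-arborescence with heads in $Q$ form a pair of
$G_Q$, whose overlap is $O\cap E[Q]$. So $O$ gives a feasible solution, and the optimum
satisfies $W\ge\sav(G)$.

\paragraph{Two fractional matchings.}
For a slot $a$, let $q_a$ and $d_a$ be the total weights of internal and of crossing arcs
at $a$. Then $q_a+d_a\le1$. Draw the configurations independently. Call a slot
\emph{free} if no drawn arc uses it, which happens with probability $1-q_a$. We define
two weightings of the drawn arcs and of the crossing arcs with $w_e>0$. In both, $a$ and
$b$ denote the slots of the arc $e$.
\begin{enumerate}
\item Each drawn arc has weight $1$. A crossing arc has weight
$w_e/\max\{1-q_a,1-q_b\}$ if $a$ and $b$ are both free, and weight $0$ otherwise.
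\item Each drawn arc has weight $1-\max\{d_a,d_b\}$. A crossing arc has weight $w_e$.
\end{enumerate}
In the first weighting, a free slot $a$ has load at most $d_a/(1-q_a)\le1$, or load $0$
if $d_a=0$, and any other slot has load $1$. In the second, a slot $a$ has load at most
$d_a+(1-d_a)$. So both are fractional matchings.

The slots of a crossing arc belong to different components, so they are free
independently. The expected total weights are therefore
\[
 W-\sum_{e\text{ crossing}}w_e\max\{q_a,q_b\}
 \qquad\text{and}\qquad
 W-\sum_{e\text{ internal}}w_e\max\{d_a,d_b\}.
\]
Let $\varphi(t)=\max\{\frac15,\,t-\frac15\}$. Then $\max\{s,t\}\le\varphi(s)+\varphi(t)$
for all $s,t$. So the two subtracted sums add up to at most
$\sum_a\bigl(d_a\varphi(q_a)+q_a\varphi(d_a)\bigr)$. We claim that
\begin{equation}\label{eq:phi}
 d\varphi(q)+q\varphi(d)\le\tfrac3{10}(d+q)\qquad\text{whenever }d,q\ge0,\ d+q\le1 .
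\end{equation}
By symmetry, let $d\le q$. If $q\le\frac25$, the left side is $\frac15(d+q)$. If
$d\ge\frac25$, it is $2dq-\frac15(d+q)$, and $2dq\le\frac12(d+q)^2\le\frac12(d+q)$. In
the remaining case $d<\frac25<q$, the claim reads $(d-\frac1{10})q\le\frac d2$. This is
clear for $d\le\frac1{10}$, and otherwise
\[
 (d-\tfrac1{10})q\le(d-\tfrac1{10})(1-d)=\tfrac d2-(d-\tfrac3{10})^2-\tfrac1{100}.
\]

Since $\sum_a(d_a+q_a)=2W$, inequality~\eqref{eq:phi} shows that the average of the two
total weights has expectation at least $\frac7{10}W$. Each term of this average depends
on the draws in at most two components. We can therefore fix the draws one at a time, by
conditional expectations, so that the average is at least $\frac7{10}W$. A maximum
matching $N$ among the drawn and crossing arcs then has at least $\frac7{10}W$ arcs, and
we extend it to a pair as above. This proves Lemma~\ref{lem:small}.\qed

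\section{Rail exchanges at bounded radius}\label{sec:rails}

Say that $G$ has \emph{radius at most $R$} if every vertex has a path to $r$ and a path
from $r$, each with at most $R$ arcs. From now on,
\[
 \rho=0.526 .
\]

\begin{theorem}[Bounded radius]\label{thm:radius}
Fix $R$ and $\varepsilon>0$. For digraphs of radius at most $R$, a solution with saving at
least $\rho\sav(G)-\varepsilon(n-1)$ can be computed in polynomial time.
\end{theorem}

A \emph{rail} is a path in $G-r$, possibly a single vertex, whose first vertex has an arc
from $r$ and whose last vertex has an arc to $r$. We write $|A|$ for the number of
vertices of a rail $A$, and $E(A)$ for its $|A|-1$ arcs. We derive the theorem from the
following lemma in Section~\ref{subsec:finding}.

\begin{lemma}[Rails]\label{lem:rails}
Fix $K$. Suppose we are given $\ell$ vertex-disjoint rails, each with at most $K$ vertices.
Let $S$ be their vertex union, let $I=V\setminus(S\cup\{r\})$, and suppose that every
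strong component of $G[I]$ has at most $K$ vertices. Then a pair with overlap of size at
least $\rho\sav(G)-\ell$ can be computed in polynomial time.
\end{lemma}

For the analysis, fix an optimal pair $(\Tin^*,\Tout^*)$ with overlap $O$. Let $o_{SS}$,
$o_{SI}$, and $o_{II}$ count the arcs of $O$ with two, one, and no ends in $S$. Since $O$
is a matching in $G-r$,
\begin{equation}\label{eq:counts}
 \sav(G)=o_{SS}+o_{SI}+o_{II},\qquad o_{SI}+2o_{SS}\le2|S| .
\end{equation}

\subsection{The initial pair and the exchanges}

An in-arborescence \emph{respects} a rail $A$ if it contains $E(A)$ and the arc from the
last vertex of $A$ to $r$. An out-arborescence respects $A$ if it contains $E(A)$ and the
arc from $r$ to the first vertex of $A$.

Let $G_I$ be the quotient in which $S$ is identified with $r$. The arcs of $\Tin^*$ with
tails in $I$ and the arcs of $\Tout^*$ with heads in $I$ form a pair of $G_I$, so
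$\sav(G_I)\ge o_{II}$. Lemma~\ref{lem:small} gives a pair of $G_I$ whose overlap
$X_I\subseteq E[I]$ satisfies
\begin{equation}\label{eq:XI}
 |X_I|\ge\tfrac7{10}\,o_{II}.
\end{equation}
Adding the rails and their arcs to and from $r$ turns it into a pair of $G$ that respects
every rail. Its overlap $X_0$ consists of $X_I$ and the $|S|-\ell$ rail arcs.

The algorithm maintains a set $\mathcal A$ of \emph{intact} rails, a pair that respects all
intact rails, and a subset $X$ of its overlap that contains $E(A)$ for every
$A\in\mathcal A$. Initially all rails are intact and $X=X_0$.

\begin{procedure}{Rail exchanges}\label{alg:exchange}
Repeat the following steps while $\mathcal A\ne\varnothing$.
\begin{enumerate}
\item For each $A\in\mathcal A$ and each set $Y$ of at most $2K$ arcs, each with one end on
$A$ and the other in $I$, put $Z=(X\setminus E(A))\cup Y$. Among the arborescences that
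respect all rails of $\mathcal A\setminus\{A\}$, compute an in-arborescence $\Tin'$ and an
out-arborescence $\Tout'$, each containing as many arcs of $Z$ as possible. Put
$X'=Z\cap\Tin'\cap\Tout'$.
\item Let $\gain(A)$ be the maximum of $|X'|-|X|$ over the choices of $Y$. Stop if no intact
rail has positive gain.
\item Choose $A$ maximizing $\gain(A)/|A|$. Replace the pair and $X$ by the corresponding
$(\Tin',\Tout')$ and $X'$, and remove $A$ from $\mathcal A$.
\end{enumerate}
\end{procedure}

To make an in-arborescence respect a rail, we delete all other arcs leaving the vertices of
that rail, and symmetrically for an out-arborescence. So Step~1 consists of polynomially many
minimum-cost arborescence computations, and the current pair shows that they are feasible.
There are at most $n$ iterations, and each preserves the properties of $\mathcal A$, the pair,
and $X$. No arc of $E[I]$ is ever added to $X$, so
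\begin{equation}\label{eq:noII}
 X\cap E[I]\subseteq X_I
\end{equation}
holds throughout.

\subsection{A profitable exchange}

At any stage of Algorithm~\ref{alg:exchange}, let $t$ be the number of vertices on rails that
are no longer intact, and let $g=|X|-|X_0|$ be the gain so far. Define the constant
\[
 \Lambda=o_{SI}-|S|-4|X_I| .
\]

\begin{lemma}[Total available gain]\label{lem:gain}
At every stage, $\sum_{A\in\mathcal A}\gain(A)\ge\Lambda-4t-3g$.
\end{lemma}
\begin{proof}
Call an arc of $X$ \emph{loose} if it is not an arc of an intact rail, and let $\xi$ be the
number of loose arcs. The rails that are no longer intact have at most $t$ arcs, so
\begin{equation}\label{eq:loose}
 \xi\le|X_I|+t+g .
\end{equation}

\emph{Candidate arcs.}
Let $Y^*$ be the set of arcs of $O$ that have one end on an intact rail and the other end in
$I$, and whose slot at the end in $I$ is not used by $X$. At least $o_{SI}-2t$ arcs of $O$ run
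between an intact rail and $I$. Only loose arcs of $X$ use slots in $I$, and
by~\eqref{eq:noII} at most $|X_I|$ of them use two such slots. Each used slot excludes at most
one arc of the matching $O$. Hence
\begin{equation}\label{eq:Ystar}
 |Y^*|\ge o_{SI}-2t-\xi-|X_I| .
\end{equation}
For $A\in\mathcal A$, let $Y_A$ consist of the arcs of $Y^*$ with an end on $A$. These sets
partition $Y^*$, they are disjoint from $X$, and $|Y_A|\le2K$.

\emph{Redirecting unshared arcs.}
Let $(\Tin,\Tout)$ be the current pair. For every arc $uv\in Y^*$ with $u\in I$, replace the
arc of $\Tin$ leaving $u$ by $uv$, and call the result $\widetilde\Tin$. A redirected vertex
now enters an intact rail and follows it to $r$. Any other vertex follows its old path until it
meets $r$ or a redirected vertex. So $\widetilde\Tin$ is an in-arborescence, and it respects
all intact rails. It also contains $X$, because no arc of $X$ leaves a redirected vertex.
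Symmetrically, for every $uv\in Y^*$ with $v\in I$, we replace the arc of $\Tout$ entering $v$
by $uv$. This gives an out-arborescence $\widetilde\Tout$ with the same properties.

For $A\in\mathcal A$, let $\In(A)$ be the set of vertices whose path to $r$ in
$\widetilde\Tin$ meets $A$. Let $\Out(A)$ be the set of vertices whose path from $r$ in
$\widetilde\Tout$ meets $A$. A path of $\widetilde\Tin$ that meets an intact rail stays on it
until it reaches $r$. Therefore the sets $\In(A)$ are pairwise disjoint, and $\In(A)$ contains
$A$ but no vertex of another intact rail. The same holds for the sets $\Out(A)$. By the
redirection, every arc of $Y_A$ has its tail in $\In(A)$ and its head in $\Out(A)$.

\emph{Switching to the optimum.}
Fix $A\in\mathcal A$. Define $\Tin^A$ by giving each vertex of $\In(A)$ its outgoing arc in
$\Tin^*$, and every other nonroot vertex its outgoing arc in $\widetilde\Tin$. From a vertex
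outside $\In(A)$, the path in $\widetilde\Tin$ avoids $\In(A)$, so it survives. From a vertex
of $\In(A)$, we follow $\Tin^*$ until we leave $\In(A)$, which must happen because
$r\notin\In(A)$. Thus $\Tin^A$ is an in-arborescence. It respects the other intact rails. It
contains $Y_A$, since $Y_A\subseteq\Tin^*$ and all tails of $Y_A$ lie in $\In(A)$. Define
$\Tout^A$ symmetrically from $\Out(A)$, $\Tout^*$, and $\widetilde\Tout$.

Consider the choice $Y=Y_A$ in Step~1, so that $Z=(X\setminus E(A))\cup Y_A$. Let $\alpha_A$ be
the number of loose arcs with tail in $\In(A)$, and $\beta_A$ the number of loose arcs with head
in $\Out(A)$. Then $\Tin^A$ misses at most $\alpha_A$ arcs of $Z$, and $\Tout^A$ misses at most
$\beta_A$. The arborescences computed in Step~1 do at least as well, so
$|X'|\ge|Z|-\alpha_A-\beta_A$. Consequently
\[
 \gain(A)\ge|Y_A|-|A|-\alpha_A-\beta_A .
\]
By disjointness, $\sum_A\alpha_A\le\xi$ and $\sum_A\beta_A\le\xi$. The intact rails have
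$|S|-t$ vertices in total. Summing over $A$ and using~\eqref{eq:Ystar} gives
\[
 \sum_{A\in\mathcal A}\gain(A)\ge|Y^*|-(|S|-t)-2\xi\ge o_{SI}-|S|-|X_I|-t-3\xi .
\]
Now substitute~\eqref{eq:loose}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rails}]
Let $g^*\ge0$ be the final value of $g$, and put $h=\Lambda-3g^*$. We first show that
\begin{equation}\label{eq:linear}
 8g^*\ge\tfrac35h-\tfrac9{100}|S| .
\end{equation}
This is trivial if $h\le0$, so let $h>0$. By~\eqref{eq:counts}, $h\le\Lambda\le|S|$.

Consider a stage with $t<h/4$. Since $t<|S|$, some rail is intact. Since $g\le g^*$,
Lemma~\ref{lem:gain} gives $\sum_A\gain(A)\ge h-4t>0$. So the algorithm does not stop, and the
rail $A$ that it chooses satisfies
\[
 \gain(A)\ge|A|\,\frac{h-4t}{|S|}\ge\frac1{|S|}\int_t^{t+|A|}\max\{h-4s,0\}\,ds .
\]
This step raises $t$ by $|A|$, and all gains are positive. Adding up the steps,
\[
 g^*\ge\frac1{|S|}\int_0^{h/4}(h-4s)\,ds=\frac{h^2}{8|S|}.
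\]
Inequality~\eqref{eq:linear} follows from $(h-\frac3{10}|S|)^2\ge0$.

Substituting $h=\Lambda-3g^*$ in~\eqref{eq:linear} gives $980\,g^*\ge60\Lambda-9|S|$. The final
set $X$ has $|S|-\ell+|X_I|+g^*$ arcs. Hence, by~\eqref{eq:counts} and~\eqref{eq:XI},
\begin{align*}
 980\,(|X|+\ell)&\ge911\,|S|+60\,o_{SI}+740\,|X_I|\\
 &\ge911\,o_{SS}+515.5\,o_{SI}+518\,o_{II}\ \ge\ 515.5\,\sav(G).
\end{align*}
Finally, $515.5/980>0.526$.
\end{proof}

\subsection{Finding the rails}\label{subsec:finding}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Set $K=\lceil2(4R+1)/\varepsilon\rceil$. Compute a depth-first search forest of $G-r$. Call a
vertex \emph{big} if its subtree has at least $K$ vertices, and let $I$ be the set of the other
vertices of $G-r$. In a strongly connected subgraph of $G-r$, all vertices are descendants of the
one discovered first. So every strong component of $G[I]$ has fewer than $K$ vertices.

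The big vertices form a subforest closed under taking ancestors. The subtrees below its leaves are
disjoint, so it has at most $(n-1)/K$ leaves, and it can be partitioned into that many directed
paths. Cut these into paths with at most $K$ vertices. We obtain $P\le2(n-1)/K$ paths that
partition the big vertices.

Identify the first and last vertex of each path with $r$, and call the quotient $G'$. It has
$\Delta\le2P$ fewer vertices. The nonempty interiors of the paths are at most $P$ rails of $G'$,
and the remaining nonroot vertices are those of $I$. Lemmas~\ref{lem:rails}
and~\ref{lem:quotient} give a solution of $G'$ with saving at least $\rho(\sav(G)-2\Delta)-P$.

Let $J$ consist of a shortest path to $r$ and a shortest path from $r$ for each of the $\Delta$
identified vertices. Then $|J|\le2R\Delta\le4RP$. By Lemma~\ref{lem:quotient}, adding $J$ gives a
solution of $G$ with saving at least
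\[
 \rho\sav(G)-(4R+1)P\ge\rho\sav(G)-\varepsilon(n-1).\qedhere
\]
\end{proof}

\section{From short cycles to bounded radius}\label{sec:blocks}

We now treat the graphs left by long-cycle contraction. The first step of the proof is close to the
use of depth-first search in~\cite[Section~6.1]{HY26}.

\begin{lemma}[Short cycles]\label{lem:short}
Fix $L\ge3$ and $0<\varepsilon\le1$. Suppose we are given a strongly connected spanning subgraph $F$
of $G$ such that every cycle of $G$ with at most one arc outside $F$ has fewer than $L$ arcs. Then a
solution with saving at least $\rho\sav(G)-\varepsilon n$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
For every arc $uv$ of $G$, a path from $v$ to $u$ in $F$ closes a cycle with at most one arc outside
$F$. So every arc has a return path in $F$ with fewer than $L-1$ arcs. Let $T$ be a depth-first search
tree of $F$ from $r$, and let $d_T$ be the distance in $T$ with directions ignored.

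\emph{Arcs are short in $T$.}
Let $uv$ be an arc of $F$, and let $C$ be a cycle of $F$ through it. Every vertex $w$ of $C$ is a
descendant of the vertex $z$ of $C$ that was discovered first. The tree path from $z$ to $w$, followed
by the part of $C$ from $w$ to $z$, is a closed walk in $F$. Decompose it into cycles. The tree path is
acyclic, so each of these cycles uses an arc of the second part of the walk. There are therefore fewer
than $L$ cycles, each with fewer than $L$ arcs, and $d_T(z,w)\le L^2$. Thus $d_T(u,v)\le2L^2$. Applying
this along return paths, every arc $uv$ of $G$ satisfies
\begin{equation}\label{eq:stretch}
 d_T(u,v)\le B:=2L^3 .
\end{equation}

\emph{Creating cut vertices.}
Put $D=\lceil2LB/\varepsilon\rceil$, and consider an offset $j\in\{0,\dots,D-1\}$. For each vertex $z$
whose depth is congruent to $j$ modulo $D$, let the \emph{crown} of $z$ consist of $z$ and its
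descendants at distance less than $B$ from $z$. As $D\ge B$, the crowns are disjoint. A vertex lies in a
crown for at most $B$ offsets. Choose $j$ so that the crowns contain at most $Bn/D$ vertices in total.

Identify each crown into one vertex. Let $G'$ be the quotient, $T'$ the image of $T$, and
$\Delta\le Bn/D$ the decrease in the number of vertices. Call the images of the crowns and of $r$
\emph{tops}. By~\eqref{eq:stretch}, if an arc of $G'$ has exactly one end in the subtree of $T'$ below
and including a top $z$, then that end is $z$.

\emph{Blocks.}
For a top $z$, let $V_z$ consist of $z$ and all vertices whose nearest top among their proper ancestors
in $T'$ is $z$. The \emph{block} $G_z=G'[V_z]$ is rooted at $z$. Distinct blocks share at most one
vertex, so they share no arc. Every nonroot vertex of $G'$ is a nonroot vertex of exactly one block, so
$\sum_z(|V_z|-1)=|V(G')|-1$.

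By the property of tops, $G_z$ is also a quotient of $G'$. It arises by identifying everything outside
the subtree of $z$ with $z$, and the subtree of each other top in $V_z$ with that top. This has two
consequences.

First, $G_z$ is strongly connected, and every solution of $G'$ restricts to a solution of $G_z$. Hence
$\sum_z\OPT(G_z)\le\OPT(G')$, that is, $\sum_z\sav(G_z)\ge\sav(G')$.

Second, $G_z$ has radius at most $LD$. Indeed, each vertex of $V_z$ has a preimage in $G$ that is reached
from a preimage of $z$ by at most $D$ arcs of $T$, and each of these arcs has a return path with fewer
than $L$ arcs. Passing to a quotient does not increase distances.

\emph{Assembling the solution.}
Apply Theorem~\ref{thm:radius} to every block, with $R=LD$ and error $\varepsilon/2$. The union of the
block solutions is a solution of $G'$, and savings add. So its saving is at least
$\rho(\sav(G)-2\Delta)-\varepsilon n/2$.

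The crowns contain $\Delta$ arcs of $T$ in total. Let $J$ consist of these arcs and their return paths.
Then $|J|\le L\Delta\le\varepsilon n/2$, and each crown lies in one strong component of $(V,J)$.
Lemma~\ref{lem:quotient} completes the proof.
\end{proof}

Taking $F=G$ shows, in passing, that the ratio is $1.474+\varepsilon$, for every fixed $\varepsilon>0$,
on digraphs whose cycles have bounded length.

\section{Final analysis}\label{sec:final}

\subsection{The approximation ratio in both cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge2$. Put $L=10001$ and $\varepsilon=0.0002$, and let $k=\OPT(G)-n\ge0$. Run the
contraction of Section~\ref{sec:long}. By Lemma~\ref{lem:long}, the first solution satisfies
\begin{equation}\label{eq:H1}
 |H_1|\le1.51\,n-0.06755\,\drop+1.28\,k .
\end{equation}

When the contraction stops, $\widehat G$ and $\widehat F$ satisfy the hypothesis of
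Lemma~\ref{lem:short}. Let $H_2$ be the solution of $\widehat G$ from that lemma together with the bought
arcs. At most $\drop+0.0001n$ arcs were bought, and $\sav(G)=n-k-2$. By Lemma~\ref{lem:quotient}, $H_2$ is
a solution of $G$ with saving at least
\[
 \rho\,(n-k-2-2\drop)+\drop-0.0003\,n .
\]
Subtracting this from $2(n-1)$ and using $\rho=0.526$,
\begin{equation}\label{eq:H2}
 |H_2|\le1.4743\,n+0.052\,\drop+0.526\,k .
\end{equation}

The algorithm returns the smaller of $H_1$ and $H_2$. If $\drop\ge0.3n$, then~\eqref{eq:H1} gives
$|H_1|\le1.4898\,n+1.28\,k$. If $\drop\le0.3n$, then~\eqref{eq:H2} gives
$|H_2|\le1.4899\,n+0.526\,k$. In both cases the output has at most $1.49(n+k)=1.49\OPT(G)$ arcs.

The parameters $L$, $D$, $R$, and $K$ are absolute constants. The algorithm enumerates paths on $L$
vertices, configurations on at most $K$ vertices, and sets of at most $2K$ arcs. All other steps are graph
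searches, linear programs, bipartite matchings, and minimum-cost arborescence computations. The running time
is therefore polynomial.
\end{proof}

\subsection{What remains open}\label{subsec:limits}

We have not decided whether SCSS has a $4/3$-approximation. Our bound comes from balancing~\eqref{eq:H1}
against~\eqref{eq:H2}, and both are lossy. Lemma~\ref{lem:weight} allows the contracted cycles to consist of
the lightest arcs of both arborescences. Inequality~\eqref{eq:H2} allows every contracted vertex to destroy two
arcs of the optimal overlap. Raising $\rho$ alone cannot give $4/3$, because at $\drop=n/2$ the second bound is
about $3n/2$ for every $\rho$. Moreover, Sections~\ref{sec:small} and~\ref{sec:rails} compare with an optimal
integral solution. So our proof does not show that the integrality gap of~\eqref{eq:lp} is below $3/2$.

\begingroup
\small
\begin{thebibliography}{KRY96}

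\bibitem[Bak94]{Bak94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM} 41, 1994.

\bibitem[BDK09]{BDK09}
P.~Berman, B.~DasGupta, and M.~Karpinski.
Approximating transitive reductions for directed networks.
In \emph{WADS}, 2009.

\bibitem[BKS12]{BKS12}
I.~Ben-Eliezer, M.~Krivelevich, and B.~Sudakov.
The size Ramsey number of a directed path.
\emph{J. Combin. Theory Ser. B} 102, 2012.

\bibitem[BY08]{BY08}
J.~Bang-Jensen and A.~Yeo.
The minimum spanning strong subdigraph problem is fixed parameter tractable.
\emph{Discrete Appl. Math.} 156, 2008.

\bibitem[BZ22]{BZ22}
S.~Bruggmann and R.~Zenklusen.
An optimal monotone contention resolution scheme for bipartite matchings via a polyhedral viewpoint.
\emph{Math. Program.} 191, 2022.

\bibitem[Edm67]{Edm67}
J.~Edmonds.
Optimum branchings.
\emph{J. Res. Nat. Bur. Standards} 71B, 1967.

\bibitem[Edm73]{Edm73}
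J.~Edmonds.
Edge-disjoint branchings.
In R.~Rustin, editor, \emph{Combinatorial Algorithms}, pages 91--96, 1973.

\bibitem[FJ81]{FJ81}
G.~N. Frederickson and J.~J\'aJ\'a.
Approximation algorithms for several graph augmentation problems.
\emph{SIAM J. Comput.} 10, 1981.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[Goe06]{Goe06}
M.~X. Goemans.
Minimum bounded degree spanning trees.
In \emph{FOCS}, 2006.

\bibitem[HY26]{HY26}
M.~Hajiaghayi and C.~Yun.
Breaking the $3/2$ barrier for minimum strongly connected spanning subgraphs.
arXiv:2611.35563, 2026. Also listed as \emph{Breaking long-standing barriers for minimum strongly
connected spanning subgraphs}.

\bibitem[Kin14]{Kin14}
S.~Kintali.
Directed width parameters and circumference of digraphs.
arXiv:1401.2662, 2014.

\bibitem[KRY95]{KRY95}
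S.~Khuller, B.~Raghavachari, and N.~Young.
Approximating the minimum equivalent digraph.
\emph{SIAM J. Comput.} 24, 1995.

\bibitem[KRY96]{KRY96}
S.~Khuller, B.~Raghavachari, and N.~Young.
On strongly connected digraphs with bounded cycle length.
\emph{Discrete Appl. Math.} 69, 1996.

\bibitem[LOS12]{LOS12}
B.~Laekhanukit, S.~Oveis Gharan, and M.~Singh.
A rounding by sampling approach to the minimum size $k$-arc connected subgraph problem.
In \emph{ICALP}, 2012. arXiv:1205.1262.

\bibitem[MT69]{MT69}
D.~M. Moyles and G.~L. Thompson.
An algorithm for finding a minimum equivalent graph of a digraph.
\emph{J. ACM} 16, 1969.

\bibitem[MT04]{MT04}
V.~Melkonian and \'E.~Tardos.
Algorithms for a network design problem with crossing supermodular demands.
\emph{Networks} 43, 2004.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem[Vet01]{Vet01}
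A.~Vetta.
Approximating the minimum strongly connected subgraph via a matching lower bound.
In \emph{SODA}, 2001.

\end{thebibliography}
\endgroup

\end{document}
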